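\documentclass[11pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[twoside=false]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\piv}{piv}
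\DeclareMathOperator{\rk}{rk}

\title{A Shapiro--Shapiro theorem for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We show that for every quiver and every dimension vector there is a real representation for which all quiver Grassmannians of expected dimension zero consist of reduced real points. The same holds after imposing arbitrary Schubert conditions. The representation is explicit and is obtained by plumbing real projective lines along the arrows. For the subspace quiver the statement is the theorem of Mukhin, Tarasov, and Varchenko. We reduce the general case to their theorem by a flat degeneration of quiver Grassmannians to reduced unions of products of intersections of Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

In \cite{Fulton:84}, Fulton asks how many solutions of an enumerative problem can be real. For the Schubert calculus on a Grassmannian the answer is that all of them can. This was shown by Sottile \cite{Sottile:99} for special Schubert conditions and by Vakil \cite{Vakil:06} in general. B.\ and M.\ Shapiro conjectured that one may take flags which osculate a rational normal curve at real points. Mukhin, Tarasov, and Varchenko proved this conjecture, together with the transversality of the intersection, in \cite{MTV:09a, MTV:09b}.

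Quivers provide a much larger class of enumerative problems. For dimension vectors $\beta \leq \alpha$ with $\langle \beta,\alpha-\beta \rangle = 0$, a general complex representation of dimension vector $\alpha$ has finitely many subrepresentations of dimension vector $\beta$, see Schofield \cite{Schofield:92}. Crawley-Boevey \cite{CB:96} expresses their number by Schubert calculus, and Derksen, Schofield, and Weyman \cite{DSW:07} identify it with the dimension of a weight space of semi-invariants. Classical Schubert problems arise from star-shaped quivers. For other quivers, a subrepresentation is a collection of several unknown subspaces which are tied to each other by the arrows. We know of no earlier answer to Fulton's question in this generality.

In this paper we answer the question for all quivers, oriented cycles and loops included. We write down one real representation of dimension vector $\alpha$ for which all of these problems are transverse and have only real solutions. It works simultaneously for all $\beta$ and for all additional Schubert conditions at a given finite set of flags. The construction goes as follows. We attach a real projective line to every vertex $i$ and let $V_i$ be the space of polynomials of degree less than $\alpha_i$ on it. For an arrow $i \to j$ we mark a real point $z$ on the line of $i$ and a real point $z'$ on the line of $j$. We then substitute one coordinate for the other by the rule
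\[
	(x-z)(x'-z') = q,
\]
which is the rule for smoothing a node. This defines a representation $M(q)$. As $q$ tends to $0$, the condition imposed by the arrow breaks up into pairs of complementary ramification conditions at $z$ and $z'$. The problem then decouples into one problem of Shapiro type at each vertex.

The argument is not confined to finite quiver Grassmannians. We show that every quiver Grassmannian of $M(q)$ degenerates flatly to a reduced Cohen--Macaulay union of products of intersections of Schubert varieties in ordinary Grassmannians. For small real $q \neq 0$, all its irreducible components are defined over $\R$ and have Zariski dense real points. We also deduce that the Schubert calculus on quiver Grassmannians of rigid representations can be carried out entirely over $\R$. This applies to the quiver Grassmannians of projective and injective representations, of which quiver moduli are quotients by Franzen's Gelfand--MacPherson correspondence \cite{Franzen:22}.

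The theorem of Mukhin, Tarasov, and Varchenko is an input of our proof; we do not reprove it. The pairs of complementary ramification conditions are modeled on the limit linear series of Eisenbud and Harris \cite{EH:86}. For a single arrow, our degeneration is a variant of the well-known degeneration of the diagonal of a Grassmannian to a union of products of Schubert varieties, and we use a theorem of Brion \cite{Brion:03} to determine its scheme structure. Obtaining real solutions from a transverse degenerate problem is the method of \cite{Sottile:99, Vakil:06}. In contrast to the Shapiro conjecture, our result is asymptotic: $q$ has to be small, and we give no explicit bound.

The paper is arranged in the following way. Sections \ref{s:quiver_gr} and \ref{s:osculating} collect what we need on quiver Grassmannians and on osculating Schubert varieties. The representation $M(q)$ is defined in Section \ref{s:plumbing}. We analyze the limit of one arrow in Section \ref{s:arrow} and assemble the arrows in Section \ref{s:degeneration}. Section \ref{s:reality} contains the main result in two versions, Theorem \ref{t:real1} for finite problems and Theorem \ref{t:real2} for arbitrary dimension. The subspace quiver and the Kronecker quiver accompany the text as examples.

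\section{Quiver Grassmannians} \label{s:quiver_gr}

All vector spaces and schemes are over $\C$, and intersections are scheme-theoretic. For $n \geq 0$ we write $[n] := \{0,\ldots,n-1\}$.

Let $Q$ be a finite quiver with vertex set $Q_0$, arrow set $Q_1$, and source and target maps $s,t: Q_1 \to Q_0$. We do not assume that $Q$ is acyclic. The Euler form of $Q$ is
\[
	\langle \alpha,\beta \rangle = \sum_{i \in Q_0} \alpha_i\beta_i - \sum_{a \in Q_1} \alpha_{s(a)}\beta_{t(a)}.
\]
We fix a dimension vector $\alpha \in \smash{\Z_{\geq 0}^{Q_0}}$ and let $V_i := \C[x]_{<\alpha_i}$ be the space of polynomials of degree less than $\alpha_i$. A representation of dimension vector $\alpha$ is an element $M = (M_a)_a$ of
\[
	R(Q,\alpha) := \bigoplus_{a \in Q_1} \Hom(V_{s(a)},V_{t(a)}).
\]
Complex conjugation acts on the coefficients of polynomials. A representation or a subspace is called \emph{real} if it is fixed by conjugation.

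Let $\beta$ be a dimension vector with $\beta \leq \alpha$ and put
\[
	X := \prod_{i \in Q_0} \Gr_{\beta_i}(V_i).
\]
Let $\UU_i \sub V_i \otimes \OO_X$ be the tautological subbundles. A representation $M$ induces a section of
\[
	\EE := \bigoplus_{a \in Q_1} \UU_{s(a)}^\vee \otimes \big( (V_{t(a)} \otimes \OO_X)/\UU_{t(a)} \big).
\]

\begin{defn}
	The zero scheme of this section is the \emph{quiver Grassmannian} $\Gr_\beta(M)$.
\end{defn}

Its points are the subrepresentations of $M$ of dimension vector $\beta$. Its expected dimension is
\begin{equation} \label{eq:expected}
	\dim X - \rk \EE = \langle \beta,\alpha-\beta \rangle.
\end{equation}
A representation $M$ is \emph{rigid} if $\Ext^1(M,M) = 0$. In this case its isomorphism class is Zariski open in $R(Q,\alpha)$. If $Q$ is acyclic and $M$ is rigid, then $\Gr_\beta(M)$ is either empty, or smooth of the expected dimension \cite{CR:08} and irreducible \cite{Wolf:09}. We will need this only for a single linear map of maximal rank, which is a rigid representation of the quiver $1 \to 2$.

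\section{Osculating Schubert varieties} \label{s:osculating}

Let $A = \{a_0 < \ldots < a_{b-1}\}$ be a set of non-negative integers. Its \emph{weight} is
\[
	w(A) := \sum_{j} (a_j - j) = \#\{ (j,k) \mid j \in A,\ k \notin A,\ 0 \leq k < j \}.
\]
For another set $A' = \{a'_0 < \ldots < a'_{b-1}\}$ we write $A \leq A'$ if $a_j \leq a'_j$ for all $j$. This is equivalent to $|A \cap [k]| \geq |A' \cap [k]|$ for all $k \geq 0$.

Let $V = \C[x]_{<n}$ and $z \in \R$. For $U \in \Gr_b(V)$, the orders of vanishing at $z$ of the non-zero elements of $U$ form a subset $\ord_z(U) \sub [n]$ of cardinality $b$. For $A \sub [n]$ with $|A| = b$ we set
\begin{align*}
	\Omega^\circ_A(z) &:= \{ U \in \Gr_b(V) \mid \ord_z(U) = A \} \\
	\Omega_A(z) &:= \{ U \in \Gr_b(V) \mid \ord_z(U) \geq A \}.
\end{align*}
These are the Schubert cell and the Schubert variety for the flag given by the order of vanishing at $z$, which is called the \emph{osculating flag}. The variety $\Omega_A(z)$ is Cohen--Macaulay of codimension $w(A)$, and $\Omega^\circ_A(z)$ is a smooth dense open subset of it. If $0 < b < n$, then there is exactly one subset of weight one. We call the corresponding ample divisor the \emph{Schubert divisor} at $z$.

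\begin{thm}[Eisenbud--Harris, Mukhin--Tarasov--Varchenko] \label{t:MTV}
	Let $z_1,\ldots,z_r$ be distinct real numbers and let $A_1,\ldots,A_r \sub [n]$ be subsets of cardinality $b$. Put
	\begin{align*}
		Z &= \Omega_{A_1}(z_1) \cap \ldots \cap \Omega_{A_r}(z_r) & e &= b(n-b) - \sum_j w(A_j).
	\end{align*}
	\begin{enumerate}
		\item The scheme $Z$ is empty or of pure dimension $e$. In particular, it is empty if $e < 0$.
		\item If $e = 0$, then $Z$ is reduced and all its points are real.
	\end{enumerate}
\end{thm}

Part (1) is \cite[Thm.\ 2.3]{EH:83}. In part (2), reality is proved in \cite{MTV:09a} and reducedness in \cite{MTV:09b}. For $e = 0$, the number of points of $Z$ is thus the intersection number of the Schubert classes, that is, a Littlewood--Richardson number.

\begin{lem} \label{l:transverse}
	In the situation of Theorem \ref{t:MTV}, every irreducible component of $Z$ contains a point which lies in all cells $\smash{\Omega^\circ_{A_j}(z_j)}$ and at which the conormal spaces of these cells are linearly independent.
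\end{lem}

\begin{proof}
	We add Schubert divisors at $e$ further real points to the list of conditions. As they are ample, every component of $Z$ meets their intersection. We may therefore assume that $e = 0$.

	Let $U \in Z$. If we had $\ord_{z_j}(U) \neq A_j$ for some $j$, then $U$ would lie in an intersection of negative expected dimension, contrary to part (1) of the theorem. So $U$ lies in all cells. By part (2), $U$ is a reduced point of their intersection. Hence the conormal spaces span the cotangent space of $\Gr_b(V)$ at $U$. Their dimensions add up to $b(n-b)$, so they are independent.
\end{proof}

\section{Plumbing} \label{s:plumbing}

For every arrow $a \in Q_1$ we choose two real numbers $z_a$ and $z'_a$, and for every vertex $i \in Q_0$ we choose a finite set $S_i \sub \R$, possibly empty. We require that, for each vertex $i$, the numbers
\begin{align*}
	&z_a \quad (s(a) = i) & &z'_a \quad (t(a) = i) & &z \in S_i
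\end{align*}
are pairwise distinct.

\begin{defn} \label{d:plumbing}
	For $q \in \C^\times$, the \emph{plumbed representation} $M(q) \in R(Q,\alpha)$ is given by
	\[
		M(q)_a\big( (x-z_a)^k \big) = \begin{cases} q^k(x-z'_a)^{\alpha_{t(a)}-1-k} & \text{if } k < \alpha_{t(a)} \\ 0 & \text{otherwise} \end{cases}
	\]
	for $a \in Q_1$ and $k \in [\alpha_{s(a)}]$.
\end{defn}

In other words, $M(q)_a$ sends $p$ to the polynomial part of $(x-z'_a)^{\alpha_{t(a)}-1}p(z_a + q/(x-z'_a))$. The representation $M(q)$ is real if $q$ is real.

The points of $S_i$ are used to impose Schubert conditions. A \emph{Schubert datum} for $\beta$ is a family $B = (B_{i,z})$ of subsets $B_{i,z} \sub [\alpha_i]$ of cardinality $\beta_i$, indexed by $i \in Q_0$ and $z \in S_i$. For $M \in R(Q,\alpha)$ we define
\begin{align*}
	\Omega_B &:= \prod_{i \in Q_0} \bigcap_{z \in S_i} \Omega_{B_{i,z}}(z) \sub X \\
	\Gr_\beta(M;B) &:= \Gr_\beta(M) \cap \Omega_B \\
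	e(\beta,B) &:= \langle \beta,\alpha-\beta \rangle - \sum_{i,z} w(B_{i,z}).
\end{align*}
The choice $B_{i,z} = [\beta_i]$ imposes no condition at $z$. If all $B_{i,z}$ are of this form, then we obtain the quiver Grassmannian $\Gr_\beta(M)$ itself.

\begin{ex} \label{e:ex1.1}
	Let $Q$ be the $r$-subspace quiver, with sources $1,\ldots,r$, sink $0$, and arrows $a_j: j \to 0$. Assume that $\alpha_j \leq \alpha_0$ for all $j$. Then $M(q)_{a_j}$ is injective. Its image is the subspace $F_j$ of dimension $\alpha_j$ in the osculating flag at $\smash{z'_{a_j}}$. A subrepresentation is a subspace $U \sub V_0$ together with $\beta_j$-dimensional subspaces of the intersections $U \cap F_j$. In this example the isomorphism class of $M(q)$ does not depend on $q$.
\end{ex}

\begin{ex} \label{e:ex2.1}
	Let $Q$ be the Kronecker quiver with $r$ arrows $1 \to 2$. Let $\alpha = (n,m)$ with $n,m \geq 2$, let $\beta = (1,m-1)$, and let $r = n+m-2$. Then $\langle \beta,\alpha-\beta \rangle = 0$, and $\Gr_\beta(M)$ is given by $r$ bilinear equations on $\mathbb{P}^{n-1} \times \mathbb{P}^{m-1}$.

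	\noindent
	Suppose that $n = m = r = 2$. The lines spanned by $x-u \in V_1$ and $x-v \in V_2$ form a subrepresentation of $M(q)$ if and only if
	\[
		(u-z_a)(v-z'_a) = q
	\]
	holds for both arrows $a$.
\end{ex}

\section{The limit of an arrow} \label{s:arrow}

In this section we consider one arrow. Let $V = \C[x]_{<n}$ and $V' = \C[x]_{<m}$, let $z,z' \in \R$, and use the bases
\begin{align*}
	u_k &= (x-z)^k \quad (k \in [n]) & v_k &= (x-z')^{m-1-k} \quad (k \in [m]).
\end{align*}
Let $\phi_q: V \to V'$ be the map with $\phi_q(u_k) = q^kv_k$, where $v_k := 0$ for $k \geq m$. We fix $0 \leq b \leq n$ and $0 \leq b' \leq m$ and put $c := m-b'$. For $q \neq 0$ consider the scheme
\[
	\YY_q := \{ (U,U') \in \Gr_b(V) \times \Gr_{b'}(V') \mid \phi_q(U) \sub U' \}.
\]
It is the translate of $\YY_1$ by the diagonal matrix $u_k \mapsto q^{-k}u_k$. So these schemes form a trivial family over $\A^1 \setminus \{0\}$. Let
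\[
	\YY \sub \Gr_b(V) \times \Gr_{b'}(V') \times \A^1
\]
be the scheme-theoretic closure of this family. It is flat over $\A^1$ and defined over $\R$. We want to determine its fiber $\YY_0$.

It is convenient to pass from $U'$ to its annihilator $W \sub (V')^*$, which has dimension $c$. We write elements of $V$ as sequences $\xi = (\xi_k)_{k \geq 0}$ of coordinates in the basis $(u_k)$, and elements of $(V')^*$ as sequences $\eta = (\eta_k)_{k \geq 0}$ of coordinates in the dual basis $(v_k^*)$. Both are extended by zeros. Then $\YY_q$ is defined by
\begin{equation} \label{eq:pairing}
	\sum_{k \geq 0} q^k\xi_k\eta_k = 0 \qquad \text{for all $\xi \in U$ and $\eta \in W$.}
\end{equation}

For a space of sequences, let $\piv$ denote the set of positions at which its non-zero elements have their first non-zero entry. So $|{\piv} \cap [k]|$ is the rank of the projection of the space to the first $k$ coordinates. Clearly $\piv(U) = \ord_z(U)$. For $C \sub [m]$ we define
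\[
	C^\dagger := \{ m-1-k \mid k \in [m] \setminus C \}.
\]
The intersection of $U'$ with the span of $v_0,\ldots,v_{k-1}$ has dimension $k - |\piv(W) \cap [k]|$ for $k \leq m$. This shows that $\ord_{z'}(U') = \piv(W)^\dagger$. The map $C \mapsto C^\dagger$ preserves the weight and the partial order.

\begin{defn}
	A \emph{shuffle} is a pair $(A,C)$ of disjoint subsets $A \sub [n]$ and $C \sub [m]$ with $|A| = b$, $|C| = c$, and $A \cup C = [b+c]$.
\end{defn}

Every pair in $A \times C$ contributes to exactly one of $w(A)$ and $w(C)$. Therefore
\begin{equation} \label{eq:weights}
	w(A) + w(C^\dagger) = bc
\end{equation}
for every shuffle.

\begin{lem} \label{l:support}
	Every point of $\YY_0$ lies in $\Omega_A(z) \times \Omega_{C^\dagger}(z')$ for some shuffle $(A,C)$.
\end{lem}

\begin{proof}
	Let the point be given by $(U_0,W_0)$ and put $A_0 = \piv(U_0)$ and $C_0 = \piv(W_0)$. The point lies on a curve in $\YY$ which is not contained in $\YY_0$. We thus find a discrete valuation ring $\OO$ with residue field $\C$, in which $q$ is a non-zero element of the maximal ideal, and direct summands $U \sub \OO^n$ and $W \sub \OO^m$ which satisfy \eqref{eq:pairing} and reduce to $U_0$ and $W_0$. We claim that
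	\begin{equation} \label{eq:count}
		|A_0 \cap [k]| + |C_0 \cap [k]| \leq k \qquad \text{for all $k \geq 1$.}
	\end{equation}
	Call the two summands $p$ and $p'$. Choose $p$ elements of $U$ whose truncations to the first $k$ coordinates are linearly independent modulo the maximal ideal. These truncations are the first $p$ rows of a matrix $G \in \GL_k(\OO)$. In the same way, $p'$ elements of $W$ give the first $p'$ rows of a matrix $G' \in \GL_k(\OO)$. Let
	\[
		H := G \cdot \operatorname{diag}(1,q,\ldots,q^{k-1}) \cdot (G')^T.
	\]
	The matrix $q^{k-1}H^{-1}$ has entries in $\OO$. Let $E$ be the matrix which agrees with $H$ in the upper left block of size $p \times p'$ and is zero elsewhere. By \eqref{eq:pairing}, the entries of $E$ are divisible by $q^k$. So the entries of $H^{-1}E$ lie in $q\OO$, and
	\[
		H-E = H(1-H^{-1}E)
	\]
	has non-zero determinant. On the other hand, $H-E$ has a zero block of size $p \times p'$. This forces $p+p' \leq k$, which is \eqref{eq:count}.

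	Now list the elements of $A_0$ and of $C_0$ together as $l_0 \leq l_1 \leq \ldots \leq l_{b+c-1}$, where common elements occur twice. Applying \eqref{eq:count} with $k = l_j+1$ gives $l_j \geq j$. Put $j$ into $A$ if $l_j$ comes from $A_0$, and into $C$ otherwise. Then $A \leq A_0$ and $C \leq C_0$. In particular $A \sub [n]$ and $C \sub [m]$, so $(A,C)$ is a shuffle with the required property.
\end{proof}

\begin{lem} \label{l:local}
	Let $(A,C)$ be a shuffle. There is an open neighborhood $N$ of $\Omega^\circ_A(z) \times \Omega^\circ_{C^\dagger}(z')$ in $\Gr_b(V) \times \Gr_{b'}(V')$ such that
	\[
		\YY_0 \cap N = \Omega^\circ_A(z) \times \Omega^\circ_{C^\dagger}(z')
	\]
	as schemes.
\end{lem}

\begin{proof}
	Let $N$ be the affine space of all $(U,W)$ which have bases of the form
	\begin{align*}
		&u_j + \sum_{k \in [n] \setminus A} \xi_{jk}u_k \quad (j \in A) & &v_l^* + \sum_{k \in [m] \setminus C} \eta_{lk}v_k^* \quad (l \in C).
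	\end{align*}
	We set $\xi_{jk} = 0$ for $k \geq n$ and $\eta_{lk} = 0$ for $k \geq m$. As $A$ and $C$ form a partition of $[b+c]$, the equations \eqref{eq:pairing} read
	\[
		q^l\xi_{jl} + q^j\eta_{lj} + \sum_{k \geq b+c} q^k\xi_{jk}\eta_{lk} = 0 \qquad (j \in A,\ l \in C).
	\]
	Let $f_{jl}$ be the left-hand side divided by $q^{\min(j,l)}$. This is a polynomial, and
	\[
		f_{jl}|_{q=0} = \begin{cases} \xi_{jl} & \text{if } l < j \\ \eta_{lj} & \text{if } j < l. \end{cases}
	\]
	We have $l < j < n$ in the first case and $j < l < m$ in the second. So these are $bc$ distinct coordinate functions on $N$. The subscheme of $N \times \A^1$ defined by the $f_{jl}$ is therefore smooth over $\A^1$ along $q = 0$. It agrees with $\YY$ where $q \neq 0$, so by flatness it equals $\YY \cap (N \times \A^1)$.

	Inside $N$, the product of the two cells is defined by $\xi_{jk} = 0$ for all $k < j$ with $k \notin A$, and $\eta_{lk} = 0$ for all $k < l$ with $k \notin C$. In the first case $k \in C$, and in the second $k \in A$. These are exactly the equations $f_{jl}|_{q=0} = 0$.
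\end{proof}

An irreducible subvariety of a flag variety is called \emph{multiplicity-free} if its class is a sum of distinct Schubert classes. Brion shows in \cite[Thm.\ 1]{Brion:03} that such a subvariety has a flat degeneration, inside the flag variety, to the reduced union of the corresponding Schubert varieties, and that this union is Cohen--Macaulay.

\begin{prop} \label{p:arrow}
	The fiber $\YY_0$ is the reduced union
	\[
		\Omega := \bigcup_{(A,C)} \Omega_A(z) \times \Omega_{C^\dagger}(z')
	\]
	over all shuffles. It is empty or Cohen--Macaulay of pure codimension $bc$.
\end{prop}

\begin{proof}
	By Lemmas \ref{l:support} and \ref{l:local}, the scheme $\YY_0$ has support $\Omega$ and is generically reduced. The codimension is given by \eqref{eq:weights}. Assume that $\Omega$ is not empty. The map $\phi_1$ has maximal rank, so $\YY_1$ is smooth and irreducible by Section \ref{s:quiver_gr}. By flatness its class is that of $\YY_0$. Hence $\YY_1$ is a multiplicity-free subvariety of the flag variety $\Gr_b(V) \times \Gr_{b'}(V')$. Brion's theorem shows that $\Omega$ is Cohen--Macaulay and has the same Hilbert polynomial as $\YY_1$, and thus as $\YY_0$. Since $\Omega$ is a closed subscheme of $\YY_0$, the two are equal.
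\end{proof}

\section{Degeneration of quiver Grassmannians} \label{s:degeneration}

We return to the quiver $Q$ and fix $\beta \leq \alpha$ and a Schubert datum $B$. To put the arrows together we use the following standard fact.

\begin{lem} \label{l:CM}
	Let $f: X \to X'$ be a morphism of smooth irreducible varieties. Let $\YY \sub X' \times \A^1$ be a closed subscheme which is flat over $\A^1$ and whose fiber $\YY_0$ is Cohen--Macaulay of pure codimension $\rho$ in $X'$. Let $\XX := (f \times \operatorname{id})^{-1}(\YY)$. If $\XX_0$ has pure codimension $\rho$ in $X$, then $\XX_0$ is Cohen--Macaulay and $\XX \to \A^1$ is flat at all points of $\XX_0$.
\end{lem}

\begin{proof}
	At the points with $q = 0$, the scheme $X \times \YY$ is Cohen--Macaulay of dimension $\dim X + \dim X' - \rho + 1$. Inside it, $\XX$ is locally cut out by the $\dim X'$ equations of the graph of $f$. Together with $q$ they define $\XX_0$, which has dimension $\dim X - \rho$. So these $\dim X' + 1$ functions form a regular sequence. Hence $\XX_0$ is Cohen--Macaulay, and $q$ is not a zero divisor in the local rings of $\XX$ at the points of $\XX_0$.
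\end{proof}

For every arrow $a$, we apply Section \ref{s:arrow} with
\begin{align*}
	(n,b,z) &= (\alpha_{s(a)},\beta_{s(a)},z_a) & (m,b',z') &= (\alpha_{t(a)},\beta_{t(a)},z'_a)
\end{align*}
and obtain a family $\YY^a$ over $\A^1$. Let
\[
	X' := \prod_{a \in Q_1} \big( \Gr_{\beta_{s(a)}}(V_{s(a)}) \times \Gr_{\beta_{t(a)}}(V_{t(a)}) \big) \times \prod_{i \in Q_0} \prod_{z \in S_i} \Gr_{\beta_i}(V_i)
\]
and let $f: X \to X'$ be the morphism whose components are the projections. From now on, $\YY \sub X' \times \A^1$ denotes the fiber product over $\A^1$ of all $\YY^a$ and all $\Omega_{B_{i,z}}(z) \times \A^1$. We define
\[
	\XX := (f \times \operatorname{id})^{-1}(\YY) \sub X \times \A^1.
\]
This scheme is projective over $\A^1$ and defined over $\R$. By construction, its fiber over $q \neq 0$ is
\[
	\XX_q = \Gr_\beta(M(q);B).
\]

A \emph{system of shuffles} $\sigma = (A_a,C_a)_{a \in Q_1}$ is a choice of a shuffle for every arrow. At each vertex $i$, it determines the intersection
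\[
	Z_{\sigma,i} := \bigcap_{s(a) = i} \Omega_{A_a}(z_a) \cap \bigcap_{t(a) = i} \Omega_{C_a^\dagger}(z'_a) \cap \bigcap_{z \in S_i} \Omega_{B_{i,z}}(z)
\]
in $\Gr_{\beta_i}(V_i)$. The points occurring here are real and distinct, so Theorem \ref{t:MTV} applies. Let $e_{\sigma,i}$ be the expected dimension of $Z_{\sigma,i}$. From \eqref{eq:expected} and \eqref{eq:weights} we get
\begin{equation} \label{eq:sum}
	\sum_{i \in Q_0} e_{\sigma,i} = e(\beta,B).
\end{equation}

\begin{thm} \label{t:degeneration}
	The family $\XX \to \A^1$ is flat over a neighborhood of $0$. Its fiber over $0$ is the reduced union
	\[
		\XX_0 = \bigcup_\sigma \prod_{i \in Q_0} Z_{\sigma,i}
	\]
	over all systems of shuffles. This fiber is empty or Cohen--Macaulay of pure dimension $e(\beta,B)$.
\end{thm}

\begin{proof}
	The equality holds for the underlying sets by Proposition \ref{p:arrow}. If $\XX_0$ is empty, then so are the nearby fibers by properness, and there is nothing to show. Otherwise Theorem \ref{t:MTV} and \eqref{eq:sum} show that $\XX_0$ has pure dimension $e(\beta,B)$. Its codimension in $X$ is then $\rk \EE + \sum_{i,z} w(B_{i,z})$. By Proposition \ref{p:arrow}, $\YY_0$ is Cohen--Macaulay and has the same codimension in $X'$. Lemma \ref{l:CM} implies that $\XX_0$ is Cohen--Macaulay and that the family is flat along $\XX_0$. By properness it is flat over a neighborhood of $0$.

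	A Cohen--Macaulay scheme is reduced if each of its irreducible components contains a smooth point. A component of $\XX_0$ is a product of components of the $Z_{\sigma,i}$ for some $\sigma$. In each factor choose a point $U_i$ as in Lemma \ref{l:transverse}, and let $U = (U_i)_i$. By Lemma \ref{l:local}, the scheme $\XX_0$ agrees near $U$ with the product over all vertices of the intersections of the Schubert cells which belong to $\sigma$ and $B$. These intersections are transverse at $U_i$. So $\XX_0$ is smooth at $U$.
\end{proof}

If $e_{\sigma,i} = 0$, we let $c_{\sigma,i}$ be the number of points of $Z_{\sigma,i}$, which is a Littlewood--Richardson number. Otherwise we put $c_{\sigma,i} := 0$.

\begin{ex} \label{e:ex2.2}
	We continue Example \ref{e:ex2.1}, with no Schubert conditions. Here $b = c = 1$, so every arrow has two shuffles. The shuffle $(\{1\},\{0\})$ imposes the Schubert divisor at $z_a$ on the source, and the shuffle $(\{0\},\{1\})$ imposes the Schubert divisor at $z'_a$ on the target. A system of shuffles contributes if and only if exactly $n-1$ of the arrows are of the first kind. It then contributes one point, whose line in $V_1$ is spanned by the product of the $x-z_a$ over these arrows. So $\XX_0$ consists of $\binom{n+m-2}{n-1}$ points.
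\end{ex}

\section{The reality theorem} \label{s:reality}

We keep the finite sets $S_i \sub \R$ of Section \ref{s:plumbing}.

\begin{defn}
	A real representation $M \in R(Q,\alpha)$ is called \emph{totally real} if the following hold for all $\beta \leq \alpha$ and all Schubert data $B$:
	\begin{enumerate}
		\item If $e(\beta,B) < 0$, then $\Gr_\beta(M;B)$ is empty.
		\item If $e(\beta,B) = 0$, then $\Gr_\beta(M;B)$ is finite and reduced, and all its points are real.
	\end{enumerate}
\end{defn}

Real points are transported from one fiber to the nearby ones by the next lemma.

\begin{lem} \label{l:nearby}
	Let $\pi: \mathcal{Z} \to \A^N$ be a proper morphism defined over $\R$ and let $y_0 \in \R^N$. Suppose that all points of $\pi^{-1}(y_0)$ are real and that $\pi$ is \'etale at these points. Then, for all $y \in \R^N$ close to $y_0$, the fiber $\pi^{-1}(y)$ consists of the same number of reduced real points.
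\end{lem}

\begin{proof}
	By properness, $\pi$ is finite and \'etale over a Zariski neighborhood of $y_0$. So it is a trivial covering over a small complex ball around $y_0$. Let $g$ be the section over this ball through a point $P \in \pi^{-1}(y_0)$. Then $y \mapsto \smash{\overline{g(\bar{y})}}$ is a section through $\bar{P} = P$, so it equals $g$. Hence $g(y)$ is real for real $y$.
\end{proof}

Here is the main result for finite problems.

\begin{thm} \label{t:real1}
	Let $Q$ be any quiver and $\alpha$ any dimension vector.
	\begin{enumerate}
		\item There exists $q_0 > 0$ such that the plumbed representation $M(q)$ is totally real for all real $q$ with $0 < |q| < q_0$.
		\item The totally real representations form a non-empty subset of the real points of $R(Q,\alpha)$ which is open in the Euclidean topology.
		\item If $M$ is totally real and $e(\beta,B) = 0$, then the number of points of $\Gr_\beta(M;B)$ is
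		\[
			\sum_\sigma \prod_{i \in Q_0} c_{\sigma,i}.
		\]
		This is also the number of points for a general complex representation.
	\end{enumerate}
\end{thm}

\begin{proof}
	There are only finitely many pairs $(\beta,B)$, so we may treat them one at a time.

	(1) If $e(\beta,B) < 0$, then $\XX_0$ is empty by Theorem \ref{t:degeneration}, and so is $\XX_q$ for small $q$. Let $e(\beta,B) = 0$. By Theorem \ref{t:degeneration}, $\XX_0$ is finite and reduced and the family is flat along it. So $\XX \to \A^1$ is \'etale at the points of $\XX_0$. If $\prod_i Z_{\sigma,i}$ is not empty, then all $e_{\sigma,i}$ are non-negative, and therefore zero by \eqref{eq:sum}. All points of $Z_{\sigma,i}$ are then real by Theorem \ref{t:MTV}. Thus all points of $\XX_0$ are real, and Lemma \ref{l:nearby} gives the claim.

	(2) Let $\mathcal{Z} \sub R(Q,\alpha) \times \Omega_B$ be the zero scheme of the universal section of $\EE$. It is proper over $R(Q,\alpha)$, and its fiber over $M$ is $\Gr_\beta(M;B)$. Having an empty fiber is an open condition. So let $M$ be totally real, let $e(\beta,B) = 0$, and let $U \in \Gr_\beta(M;B)$. By Theorem \ref{t:MTV}, $\Omega_B$ has pure dimension $\rk \EE$. The section of $\EE$ cuts out $U$ as a reduced isolated point. Hence $\Omega_B$ is smooth at $U$ and the section vanishes transversally there. This means that $\mathcal{Z} \to R(Q,\alpha)$ is \'etale at $(M,U)$. Openness follows from Lemma \ref{l:nearby}, and non-emptiness from (1).

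	(3) We have just seen that $\mathcal{Z} \to R(Q,\alpha)$ is finite and \'etale over a Zariski neighborhood of every totally real $M$. So the number of points is the same for all of them, and it is the number for a general complex representation. By the proof of (1), it is the number of points of $\XX_0$. Lemma \ref{l:transverse} shows that a point $U$ of $\prod_i Z_{\sigma,i}$ satisfies $\ord_{z_a}(U_{s(a)}) = A_a$ for all $a \in Q_1$. So $U$ determines $\sigma$, and the union in Theorem \ref{t:degeneration} is disjoint.
\end{proof}

The second version concerns quiver Grassmannians of arbitrary dimension.

\begin{thm} \label{t:real2}
	There exists $q_0 > 0$ such that the following holds for all real $q$ with $0 < |q| < q_0$, all $\beta \leq \alpha$, and all Schubert data $B$. The scheme $\Gr_\beta(M(q);B)$ is empty or reduced of pure dimension $e(\beta,B)$. Each of its irreducible components is defined over $\R$ and has a Zariski dense set of real points.
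\end{thm}

\begin{proof}
	We enlarge every set $S_i$ by $\alpha_i^2$ new real points. This does not change $M(q)$. Choose $q_0$ as in Theorem \ref{t:real1} for the enlarged sets. In a flat proper family, the locus of points with geometrically reduced fibers is open. By Theorem \ref{t:degeneration} we may therefore also assume that all $\Gr_\beta(M(q);B)$ are reduced.

	Let $Y$ be an irreducible component of $\Gr_\beta(M(q);B)$ and let $d = \dim Y$. For the vertices with $0 < \beta_i < \alpha_i$, let $h_i$ be the pull-back to $X$ of the class of a Schubert divisor. The sum of the $h_i$ is ample. So some monomial $\prod_i \smash{h_i^{k_i}}$ of degree $d$ has non-zero degree on $Y$, and then $k_i \leq \dim \Gr_{\beta_i}(V_i) \leq \alpha_i^2$. Let $B'$ arise from $B$ by imposing the Schubert divisor at $k_i$ of the new points at each such vertex $i$. Then $Y$ contains a point $U$ of $\Gr_\beta(M(q);B')$.

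	As $M(q)$ is totally real, we get $e(\beta,B) - d = e(\beta,B') \geq 0$. We also have $d \geq e(\beta,B)$, because $\Gr_\beta(M(q);B)$ is the zero scheme of a section of $\EE$ on $\Omega_B$. So $d = e(\beta,B)$, and $U$ is a reduced, isolated, and real point of $\Gr_\beta(M(q);B')$. The latter scheme is cut out of $\Gr_\beta(M(q);B)$ by $d$ Cartier divisors. The tangent space of $\Gr_\beta(M(q);B)$ at $U$ thus has dimension at most $d$, and $U$ is a smooth point.

	It follows that $Y$ is the only component through the real point $U$. So $Y$ is stable under conjugation. Near $U$, the real points of $Y$ form a manifold of dimension $d$, and hence they are Zariski dense in $Y$.
\end{proof}

For a rigid representation there is no need to move the representation. Only the flags have to be chosen.

\begin{cor} \label{c:rigid}
	Let $M$ be a real rigid representation of $Q$ and let $r \geq 0$. Then there are $r$ real complete flags in each space $M_i$ with the following property. For every $\beta$, every intersection of $\Gr_\beta(M)$ with Schubert conditions for these flags of total codimension $\langle \beta,\alpha-\beta \rangle$ consists of finitely many reduced real points.
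\end{cor}

\begin{proof}
	Choose the sets $S_i$ of cardinality $r$. By Theorem \ref{t:real1}, the totally real representations are Zariski dense in $R(Q,\alpha)$. So one of them is isomorphic to $M$ over $\C$, and then also over $\R$ by the Noether--Deuring theorem. We transport the osculating flags along a real isomorphism.
\end{proof}

\begin{rem}
	Projective and injective representations of an acyclic quiver are rigid and defined over $\R$. Corollary \ref{c:rigid} therefore applies to the non-commutative Hilbert schemes $\Gr^\alpha(P)$ and $\Gr_\alpha(I)$ which appear in \cite{Franzen:22}.
\end{rem}

\begin{ex} \label{e:ex1.2}
	In Example \ref{e:ex1.1}, let $S_j = \emptyset$ at the sources. Then the problem is independent of $q$, and Theorem \ref{t:real1} holds for all real $q \neq 0$. It reduces to the Shapiro conjecture in the form of Theorem \ref{t:MTV}.
\end{ex}

\begin{ex} \label{e:ex2.3}
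	In general, a bound on $q$ is necessary. In Example \ref{e:ex2.1}, let $n = m = r = 2$. Take $z_a = z'_a = 0$ for one arrow and $z_a = z'_a = 1$ for the other. The equations $uv = q$ and $(u-1)(v-1) = q$ are equivalent to
	\begin{align*}
		v &= 1-u & u^2-u+q &= 0.
	\end{align*}
	The two subrepresentations are real and distinct for $0 \neq q < 1/4$, and they are complex conjugate for $q > 1/4$.
\end{ex}

\begin{rem}
	Without Schubert conditions, the formula in Theorem \ref{t:real1} is the known count of \cite{CB:96, DSW:07}. There it is obtained by expanding a top Chern class. Theorem \ref{t:degeneration} realizes each of its terms by actual subrepresentations of $M(q)$.
\end{rem}

\begin{rem}
	Our proof does not cover flags of subrepresentations, because the problems at the vertices would then lie in flag varieties, where Theorem \ref{t:MTV} is not available. Nor does it give real enumerative results on the quiver moduli spaces themselves, as opposed to the quiver Grassmannians of which they are quotients.
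\end{rem}

\begin{thebibliography}{99}

\bibitem{Brion:03}
M.~Brion.
\newblock Multiplicity-free subvarieties of flag varieties.
\newblock In {\em Commutative algebra (Grenoble/Lyon, 2001)}, volume 331 of {\em Contemp. Math.}, pages 13--23. Amer. Math. Soc., 2003.

\bibitem{CR:08}
P.~Caldero and M.~Reineke.
\newblock On the quiver Grassmannian in the acyclic case.
\newblock {\em J. Pure Appl. Algebra}, 212:2369--2380, 2008.

\bibitem{CB:96}
W.~Crawley-Boevey.
\newblock Subrepresentations of general representations of quivers.
\newblock {\em Bull. London Math. Soc.}, 28:363--366, 1996.

\bibitem{DSW:07}
H.~Derksen, A.~Schofield, and J.~Weyman.
\newblock On the number of subrepresentations of a general quiver representation.
\newblock {\em J. Lond. Math. Soc. (2)}, 76:135--147, 2007.

\bibitem{EH:83}
D.~Eisenbud and J.~Harris.
\newblock Divisors on general curves and cuspidal rational curves.
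\newblock {\em Invent. Math.}, 74:371--418, 1983.

\bibitem{EH:86}
D.~Eisenbud and J.~Harris.
\newblock Limit linear series: basic theory.
\newblock {\em Invent. Math.}, 85:337--371, 1986.

\bibitem{Franzen:22}
H.~Franzen.
\newblock A Gelfand--MacPherson correspondence for quiver moduli.
\newblock arXiv preprint, 2022.

\bibitem{Fulton:84}
W.~Fulton.
\newblock {\em Introduction to intersection theory in algebraic geometry}, volume~54 of {\em CBMS Regional Conference Series in Mathematics}.
\newblock Amer. Math. Soc., 1984.

\bibitem{MTV:09a}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock The B.\ and M.\ Shapiro conjecture in real algebraic geometry and the Bethe ansatz.
\newblock {\em Ann. of Math. (2)}, 170:863--881, 2009.

\bibitem{MTV:09b}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock Schubert calculus and representations of the general linear group.
\newblock {\em J. Amer. Math. Soc.}, 22:909--940, 2009.

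\bibitem{Schofield:92}
A.~Schofield.
\newblock General representations of quivers.
\newblock {\em Proc. London Math. Soc. (3)}, 65:46--64, 1992.

\bibitem{Sottile:99}
F.~Sottile.
\newblock The special Schubert calculus is real.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 5:35--39, 1999.

\bibitem{Vakil:06}
R.~Vakil.
\newblock Schubert induction.
\newblock {\em Ann. of Math. (2)}, 164:489--512, 2006.

\bibitem{Wolf:09}
S.~Wolf.
\newblock A geometric version of BGP reflection functors.
\newblock arXiv preprint, 2009.

\end{thebibliography}
\end{document}
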